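# Toric images and endomorphisms of weak Fano threefolds of Picard number two: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarkar proved that a smooth projective threefold of Picard number two is toric if it has nef anticanonical divisor and is the image of a complete toric variety, or if it is weak Fano and has an int-amplified endomorphism. We give one short proof of both statements, including the Fano case. It uses no classification of Fano or weak Fano threefolds of Picard number two.

## 1. Introduction

We work over $\mathbb C$. A *weak Fano threefold* is a smooth projective threefold $X$ with $-K_X$ nef and big. An endomorphism $u$ is *int-amplified* if $u^*B-B$ is ample for some ample divisor $B$. A *split bundle* is a threefold $\mathbb P(\mathcal E)$, where $\mathcal E$ is a direct sum of line bundles on $\mathbb P^1$ or $\mathbb P^2$. Split bundles are toric. Projective bundles parametrize quotients.

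**Theorem 1** (Sarkar [S, Theorems A and B]). *Let $X$ be a smooth projective threefold with $\rho(X)=2$. Assume one of the following.*

- **(A)** *$-K_X$ is nef, and there is a surjective morphism from a complete toric variety to $X$.*
- **(B)** *$X$ is weak Fano and has an int-amplified endomorphism.*

*Then $X$ is a toric Fano threefold or one of*
$$\mathbb P_{\mathbb P^1}(\mathcal O\oplus\mathcal O(1)^{2}),\qquad \mathbb P_{\mathbb P^1}(\mathcal O^{2}\oplus\mathcal O(2)),\qquad \mathbb P_{\mathbb P^2}(\mathcal O\oplus\mathcal O(3)).$$

### Previous work

Occhetta and Wiśniewski conjectured that smooth projective images of complete toric varieties are toric, and proved this in Picard number one [OW]. Fakhruddin, Meng, Zhang and Zhong asked the analogous question for rationally connected manifolds with an int-amplified endomorphism. For Fano threefolds the two statements were proved in [AWZ] and [MZZ] respectively, and Totaro reproved both [T].

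Sarkar's proof of Theorem 1 quotes Totaro's theorems, which use the Mori–Mukai classification. It also quotes linearity theorems for divisors in $\mathbb P^3$, due to Höring and to Kawakami–Sarkar–Witaszek. It then derives three Euler characteristic formulas and evaluates them on the classification tables of Jahnke–Peternell–Radloff, Takeuchi, Cutrone–Marshburn and Fukuoka.

Independently, Chen, Meng and Zhong [CMZ] proved that every smooth rationally connected projective threefold of Picard number two with an int-amplified endomorphism is toric. This is more general than (B), and we do not recover that generality. Their proof is dynamical. It uses log canonical pairs, the canonical bundle formula, and separate analyses of quadric and sextic del Pezzo fibrations. Their theorem does not cover (A).

### What is new

The proof is new. We replace (A) and (B) by one hypothesis, derive one vanishing lemma from it, and apply the lemma to each type of Mori contraction.

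- One Koszul complex excludes all del Pezzo fibrations other than $\mathbb P^2$-bundles.
- One exact sequence shows that a blown-up curve in $\mathbb P^3$, or a smooth discriminant curve in $\mathbb P^2$, is a line.
- Castelnuovo–Mumford regularity splits the $\mathbb P^1$-bundles.
- In the remaining case, divisibility gives $(-K_X)^3\le4$, possibly after a flop. Riemann–Roch then gives a contradiction.

We use none of the tables or linearity theorems above, and no known case of either conjecture. The classification results we need are Mori's description of extremal contractions and Iskovskikh's degree bounds in Picard number one. Both already underlie the Fano case quoted in [S].

Several ideas are borrowed, and we prove them in the form needed. The trace argument in Lemma 4 is that of Kawakami–Totaro [KT] and Totaro [T, Lemma 2.1, Theorem 4.1], extending Fujino's toric method [F]. The Picard number one computation in §5 follows [KT]. The use of reducible fibres to control the discriminant is from [T, §6]. In §7 we use the numerical two-ray method of Takeuchi [Ta]. Passing the hypothesis through the flop, and the choice of the final test divisor, follow [S].

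## 2. Standard inputs

A *contraction* is a surjective morphism with connected fibres between normal projective varieties. The identity is allowed. Let $X$ be a weak Fano threefold with $\rho(X)=2$.

**(I) General facts** ([KM, Chapters 2–3], [Z]). The variety $X$ is rationally connected, and $H^i(X,\mathcal O_X)=0$ for $i>0$. Hence $c_1c_2=24$, $c_3=6-b_3$, and numerically equivalent divisors are $\mathbb Q$-linearly equivalent. The nef cone is spanned by two primitive integral classes $H_1,H_2$. Every nef divisor is the pullback of an ample Cartier divisor under a contraction.

**(II) Mori's theorem** ([M, Theorems 3.3, 3.5]). At least one extremal ray of $\overline{NE}(X)$ is $K_X$-negative. The contraction $\phi:X\to Y$ of any such ray has one of four types. In the first two, rational connectedness and $\rho(Y)=1$ identify the base.

1. $Y=\mathbb P^1$, all fibres are reduced, and the general fibre $F$ is a del Pezzo surface. Either $K_F^2\le6$, or $X$ is a family of quadrics in a $\mathbb P^3$-bundle, or $X$ is a $\mathbb P^2$-bundle.
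2. $Y=\mathbb P^2$, and $\phi$ is a flat family of plane conics.
3. $Y$ is smooth, and $\phi$ blows up a point or a smooth irreducible curve.
4. $\phi$ contracts a divisor $E$ to a point. Either $E=\mathbb P^2$ and $\mathcal O_E(E)=\mathcal O(-2)$, or $E$ is an integral quadric surface and $\mathcal O_E(E)=\mathcal O(-1)$. In both cases $\mathcal O_E(-K_X)=\mathcal O(1)$.

**(III) Iskovskikh's bounds** ([IP, §12.2]). Let $Y\not\cong\mathbb P^3$ be a smooth Fano threefold with $\operatorname{Pic}Y=\mathbb ZA$, where $A$ is ample, and write $-K_Y=rA$. Then $r=1,2$ or $3$, and $A^3\le22,5,2$ respectively.

**(IV) Flops** ([K], [KM, Chapter 6]). A small $K_X$-trivial extremal contraction $X\to X'$ has a unique flop $X^+\to X'$, and $X^+$ is smooth and projective. Both canonical divisors are pulled back from $X'$, so $X^+$ is weak Fano with $\rho=2$. A divisor positive on the contracted curves of one side has strict transform negative on those of the other.

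**(V) Fujita vanishing** ([L, Theorem 1.4.35]). Let $\mathcal G$ be a coherent sheaf and $B$ an ample divisor on a projective variety. There is $m_0$ such that $H^i(\mathcal G(mB+N))=0$ for all $i>0$, all $m\ge m_0$ and all nef Cartier divisors $N$.

We also record two computations.

**Riemann–Roch.** On any weak Fano threefold $V$, put $L=-K_V$. Then
$$\operatorname{ch}(\Omega^2_V)\operatorname{td}(V)=3-\tfrac12L+\tfrac14(L^2-3c_2)+\chi(\Omega_V^2)[\mathrm{pt}],$$
and $\chi(\Omega^2_V)=\rho(V)-h^{2,1}(V)\le\rho(V)$. So if $\Omega^2_V(A)$ has no higher cohomology, then
$$2A^3-LA^2+L^2A-3c_2A+4\rho(V)\ \ge\ 0. \tag{1}$$

**Split bundles.** Write a split bundle as $\mathbb P_{\mathbb P^n}(\mathcal O\oplus\bigoplus_{i=1}^{3-n}\mathcal O(a_i))$ with $a_i\ge0$. Its nef cone is spanned by the tautological class $U$ and the pullback $H$ of a hyperplane, and
$$-K=(4-n)U+\Big(n+1-\sum a_i\Big)H.$$
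Thus $-K$ is nef but not ample exactly when $\sum a_i=n+1$. This gives the three varieties in Theorem 1. Only the first has a small contraction. It is one of the two small resolutions of the cone over $\mathbb P^1\times\mathbb P^1$, and its flop is the other, which is again a $\mathbb P^2$-bundle over $\mathbb P^1$.

## 3. One hypothesis and one vanishing lemma

Let $X$ be a weak Fano threefold with $\rho(X)=2$. An *expanding sequence* for $X$ is a sequence of finite surjective morphisms $g_k:Z\to X$, $k\ge0$, from one normal projective variety $Z$, such that for some integers $q_1,q_2\ge2$,
$$g_k^*H_i\sim_{\mathbb Q}q_i^k\,g_0^*H_i\qquad(i=1,2,\ k\ge0). \tag{2}$$

**Theorem 2.** *A weak Fano threefold of Picard number two with an expanding sequence is a split bundle.*

Theorem 1 follows from Theorem 2, the computation for split bundles, and the next lemma.

**Lemma 3.** *Under (A) or (B), the threefold $X$ is weak Fano and has an expanding sequence.*

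*Proof.* (A) Stein factorization gives a finite surjection $f:Z\to X$. Here $Z$ is projective and toric: it is the toric variety of the polytope of the pullback of an ample divisor [CLS, Theorem 6.2.8]. The divisor $-K_Z$ is the sum of all invariant prime divisors, so a multiple of it is ample plus effective. The ramification formula gives $f^*(-K_X)=-K_Z+\mathrm{Ram}(f)$. Hence $-K_X$ is big.

The squaring map of the torus extends to a finite endomorphism $u$ of $Z$, with $u^*M\sim2M$ for every Cartier divisor $M$. Take $g_k=f\circ u^k$.

(B) An int-amplified endomorphism is finite and surjective, so pullback permutes the two rays of the nef cone. Its square $u$ is int-amplified and satisfies $u^*H_i\equiv q_iH_i$ for positive integers $q_i$. Since $u^*B-B$ is ample for some ample $B$, both $q_i$ exceed $1$. Take $Z=X$ and $g_k=u^k$. ∎

From now on, $X$ and $(g_k)$ are as in Theorem 2.

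Let $\phi:X\to Y$ be any contraction, and let $A$ be an ample Cartier divisor on $Y$. The class $\phi^*A$ is a nonnegative combination of $H_1$ and $H_2$. By (2), all the maps $\phi g_k$ contract the same curves. Their Stein factorizations therefore have the same connected part:
$$\phi\circ g_k=h_k\circ\pi,\qquad \pi:Z\to W\ \text{a contraction},\qquad h_k:W\to Y\ \text{finite}. \tag{3}$$
Also by (2), the divisor $h_k^*A-2^kh_0^*A$ is nef.

Call a reduced divisor $D\subset X$ *bounded* if all the $g_k^{-1}(D)$ lie in one proper closed subset of $Z$. The zero divisor is bounded.

For a reduced divisor $G$ on a normal variety $V$, let $\Omega^p_{V,G}\subset(\Omega^p_V)^{\vee\vee}$ be the coherent subsheaf of forms that restrict to the zero form at the generic point of each component of $G$. In particular $\Omega^p_{X,0}=\Omega^p_X$.

**Lemma 4.** *For $\phi$ and $A$ as above and $D$ bounded,*
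$$H^i\big(Y,(R^j\phi_*\Omega^p_{X,D})(A)\big)=0\qquad(i>0,\ j,p\ge0).$$
*In particular $X$ satisfies Bott vanishing: $H^i(X,\Omega^p_X(B))=0$ for $i>0$ and $B$ ample.*

*Proof.* By boundedness, $g_k^{-1}(D)_{\rm red}$ is the same divisor $G$ for infinitely many $k$. For these $k$, pullback and trace (summation over the sheets) give $\mathcal O_X$-linear maps
$$\Omega^p_{X,D}\longrightarrow g_{k*}\Omega^p_{Z,G}\longrightarrow\Omega^p_{X,D}$$
whose composite is multiplication by $\deg g_k$.

To see that the maps have these targets, it suffices to work at a general point of each prime divisor of $X$. There $g_k$ is analytically a disjoint union of cyclic covers $(z_1,z_2,z_3)\mapsto(z_1^e,z_2,z_3)$. For such a cover, the invariant holomorphic forms are exactly the pullbacks of holomorphic forms, and $\{z_1=0\}$ maps isomorphically onto its image. So both maps preserve regularity and the condition of restricting to zero.

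By (3), the group in the statement is therefore a direct summand of
$$H^i\big(W,(R^j\pi_*\Omega^p_{Z,G})(h_k^*A)\big).$$
The sheaf being twisted is independent of $k$, and $h_k^*A-2^kh_0^*A$ is nef. By (V), this group vanishes for large $k$. The last assertion is the case $\phi=\mathrm{id}$, $D=0$. ∎

**Lemma 5.** *Let $\phi:X\to\mathbb P^n$ be a contraction with $\phi_*\Omega^1_X=\Omega^1_{\mathbb P^n}$. Let $D\ne0$ be a bounded divisor, each component of which maps onto a given smooth irreducible curve $C\subset\mathbb P^n$. Then $C$ is a line.*

*Proof.* A form $\phi^*\alpha$ restricts to zero on the components of $D$ exactly when $\alpha$ restricts to zero on $C$. So there is an exact sequence
$$0\to\phi_*\Omega^1_{X,D}\to\Omega^1_{\mathbb P^n}\to\omega_C\to0.$$
Twist by $\mathcal O(1)$. The first term has no $H^1$ by Lemma 4, and $H^0(\Omega^1_{\mathbb P^n}(1))=0$. Hence $0=h^0(\omega_C(1))=g(C)-1+\deg C$, so $\deg C=1$. ∎

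We now prove Theorem 2 by going through the four types in (II).

## 4. Del Pezzo fibrations

Suppose $\phi:X\to\mathbb P^1$ has type 1, and put $d=K_F^2$. We claim that every nef and $\phi$-ample divisor $N$ satisfies
$$18-2d\ \le\ h^0(X,K_X+N+4F). \tag{4}$$

The differential of $\phi$ is a section of $\mathcal V=\Omega^1_X(2F)$. Its zero locus has dimension at most one, because the fibres are reduced. Wedge product with this section gives a Koszul complex
$$\mathcal K^0\to\mathcal K^1\to\mathcal K^2\to\mathcal K^3,\qquad \mathcal K^p=\Omega^p_X\big(N+(2p-2)F\big).$$
Its cohomology sheaves are supported on the zero locus. They vanish in degrees $0$ and $1$, since that locus has codimension at least two [E, Theorem 17.4]. So the hypercohomology $\mathbb H^n(\mathcal K^\bullet)$ vanishes unless $n\in\{2,3,4\}$.

We have $\sum(-1)^p\operatorname{ch}(\wedge^p\mathcal V)=-c_3(\mathcal V)$ and $c_2(X)F=c_2(F)=12-d$. Riemann–Roch gives
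$$\dim\mathbb H^3\ \ge\ -\sum_p(-1)^p\chi(\mathcal K^p)=c_3(\mathcal V)=2c_2(X)F-c_3(X)=18-2d+b_3.$$

On the other hand, $\dim\mathbb H^3\le\sum_p h^{3-p}(\mathcal K^p)$, and three of these four terms vanish.

- $H^3(\mathcal K^0)$ is dual to $H^0(K_X-N+2F)$. This is zero because the divisor is anti-ample on the general fibre.
- Write $N=\sigma^*A$, with $\sigma$ a contraction and $A$ ample. Since $N$ is $\phi$-ample, the fibres of $\sigma$ are finite over $\mathbb P^1$, so $R^2\sigma_*\Omega^1_X=0$. Lemma 4 and the Leray spectral sequence give $H^2(\mathcal K^1)=H^2(\Omega^1_X(N))=0$.
- $N+2F$ is positive on both extremal rays, hence ample. So $H^1(\mathcal K^2)=0$ by Bott vanishing.

This proves (4).

If $d\le6$, take $N=-K_X$. Then (4) gives $6\le h^0(X,4F)=5$, which is false. If $X$ is a family of quadrics, take $N$ ample with $N|_F=\mathcal O(1,1)$. Then $K_X+N+4F$ restricts to $\mathcal O(-1,-1)$ on $F$, so (4) gives $2\le0$, which is also false.

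Thus $X$ is a $\mathbb P^2$-bundle over $\mathbb P^1$. It is a split bundle because vector bundles on $\mathbb P^1$ split.

## 5. Blow-ups of smooth threefolds

Suppose $\phi:X\to Y$ has type 3. Then $\rho(Y)=1$ and $-K_Y=\phi_*(-K_X)$ is big, so $Y$ is Fano. Write $-K_Y=rA$, with $A$ the ample generator of $\operatorname{Pic}Y$.

Since $\phi_*\Omega^p_X=\Omega^p_Y$, Lemma 4 lets us apply (1) to $Y$ and $A$. As $c_2A=24/r$, we get
$$(r^2-r+2)A^3\ \ge\ 72/r-4.$$
For $r=1,2,3$ this says $A^3\ge34,\ 8,\ 5/2$ respectively. By (III), $Y=\mathbb P^3$.

If the centre is a point, then $X=\mathbb P_{\mathbb P^2}(\mathcal O\oplus\mathcal O(1))$.

Suppose the centre is a curve, with exceptional divisor $E$. By (3), every component of $g_k^{-1}(E)$ is contracted by the fixed birational morphism $\pi$. So $E$ is bounded. By Lemma 5 the centre is a line, and $X=\mathbb P_{\mathbb P^1}(\mathcal O^2\oplus\mathcal O(1))$.

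## 6. Conic bundles

Suppose $\phi:X\to\mathbb P^2$ has type 2.

**No fibre is a double line.** We have $T_X=\Omega^2_X(-K_X)$, and $-K_X$ is $\phi$-ample. Bott vanishing gives $H^1(T_X\otimes\phi^*\mathcal O(m))=0$ for $m\gg0$, so $R^1\phi_*T_X=0$. Since the fibres are curves, $R^1\phi_*$ also vanishes on every coherent quotient of $T_X$.

Suppose a fibre $C$ is a double line with support $\ell$. Then $-K_X\cdot\ell=1$, so $\deg N_{\ell/X}=-1$. The conormal bundle $I_\ell/I_\ell^2$ surjects onto $I_\ell/I_C\cong\mathcal O_\ell(-1)$. Hence $N_{\ell/X}$ has a subbundle $\mathcal O_\ell(1)$ with quotient $\mathcal O_\ell(-2)$. This is a quotient of $T_X$ with nonzero $H^1$, a contradiction.

**Every fibre is smooth.** Suppose the discriminant curve $\Delta\subset\mathbb P^2$ is nonempty. Near the node of a singular fibre, $X$ has an analytic equation $xy=\gamma(s,t)$, where $\gamma$ defines $\Delta$. Since $X$ is smooth, $\Delta$ is smooth, and hence irreducible.

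We check the hypotheses of Lemma 5 for $D=\phi^{-1}(\Delta)$. Away from $\Delta$, the equality $\phi_*\Omega^1_X=\Omega^1_{\mathbb P^2}$ holds because $\mathbb P^1$ has no nonzero holomorphic $1$-forms. It extends across $\Delta$ because $\phi$, having reduced fibres, has local analytic sections.

For boundedness, form $X\times_{\mathbb P^2}W$ using $h_k$. This is an irreducible threefold, since it is flat over $W$ with irreducible general fibre. The finite map $(g_k,\pi):Z\to X\times_{\mathbb P^2}W$ is therefore surjective. Thus $\pi^{-1}(w)$ maps onto $\phi^{-1}(h_k(w))$, and so is reducible whenever $h_k(w)\in\Delta$. The general fibre of $\pi$ is irreducible. Hence all the $h_k^{-1}(\Delta)$ lie in one proper closed subset of $W$, and $D$ is bounded.

By Lemma 5, $\Delta$ is a line. The étale double cover of $\Delta$ parametrizing the components of the fibres is then trivial, so $D$ has two components $D_1,D_2$. The divisor $D_1$ has degree zero on a smooth fibre and positive degree on a fibre component lying in $D_2$. This is impossible, since both curves span the same ray.

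**The bundle splits.** The Brauer group of $\mathbb P^2$ is trivial, so $X=\mathbb P(\mathcal E)$ with $\mathcal E$ of rank two. Twist so that $\mathcal E$ is ample and $\mathcal E(-1)$ is not. For $m\ge0$, tensor the sequence
$$0\to\phi^*\omega_{\mathbb P^2}\to\Omega^2_X\to\phi^*\Omega^1_{\mathbb P^2}\otimes\omega_{X/\mathbb P^2}\to0$$
with the ample line bundle $\mathcal O_X(1)\otimes\phi^*\mathcal O(m)$. The last term becomes $\mathcal O(-1)^2$ on each fibre, so it has no cohomology. Bott vanishing gives
$$H^i(\mathbb P^2,\mathcal E(m-3))=0\qquad(i>0,\ m\ge0).$$

By Castelnuovo–Mumford regularity [L, §1.8], a coherent sheaf $\mathcal G$ on $\mathbb P^2$ with $H^1(\mathcal G(-1))=H^2(\mathcal G(-2))=0$ is globally generated. So $\mathcal E(-1)$ is globally generated. If $H^2(\mathcal E(-4))$ vanished, then $\mathcal E(-2)$ would also be globally generated, and $\mathcal E(-1)$ would be ample.

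Thus $H^2(\mathcal E(-4))\neq0$, and Serre duality gives a nonzero map $\mathcal E(-1)\to\mathcal O$. By global generation it sends some global section to $1$. So it splits, and $X$ is a split bundle.

## 7. The remaining case

By §§4–6, we may assume that every $K_X$-negative extremal contraction of $X$ has type 4. We derive a contradiction.

Let $\phi$ be such a contraction, with ray $R$ and exceptional divisor $E$. Put $L=-K_X$. Let $\delta=1$ if $E$ is a plane and $\delta=2$ if $E$ is a quadric. For a line $\ell\subset E$, (II) gives
$$L\cdot\ell=1,\qquad E\cdot\ell=-2/\delta,\qquad L^2E=\delta,\qquad LE^2=-2,\qquad E^3=4/\delta. \tag{5}$$

Let $\psi:X\to X'$ contract the other ray $R'$. The divisor $E$ is negative on $R$ and positive on some curve, so $E\cdot R'>0$. A surface contracted to a point by $\psi$ would therefore meet $E$. The intersection would contain a curve lying in both rays, so there is no such surface.

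In particular $\psi$ does not have type 4. Hence $L\cdot R'=0$, and $\psi$ is the birational morphism defined by a multiple of $L$. We show that, possibly after replacing $X$ by its flop,
$$L^3\le2\delta. \tag{6}$$

**Case 1: $\psi$ contracts a prime divisor $D$.** Its image is a curve, so $L^2D=0$. Let $S$ be the preimage of a general hyperplane section of $X'$. By Bertini, $S$ is smooth and $D|_S$ is reduced.

The nonzero divisor $D|_S$ is contracted by $\psi$, so it has negative square. Choose a component $C$ with $D\cdot C<0$. On $S$ we have $C^2<0$ and $K_S\cdot C=0$, so $C^2=-2$. Since $D|_S$ is reduced, $D\cdot C\in\{-1,-2\}$.

Hence there is an integer $c$ with $(2E+cD)\cdot C=0$, and so $2E+cD\equiv tL$ for some $t$. Intersecting with $\ell$ shows that $t$ is an integer. Intersecting with $L^2$ gives $tL^3=2\delta$. This proves (6).

**Case 2: $\psi$ is small.** We first show that the flop $X^+$ has an expanding sequence. Both $H_i$ are big, so cubing (2) gives $q_i^3=\deg g_1/\deg g_0$. Thus $q_1=q_2=:q$, and
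$$g_k^*M\sim_{\mathbb Q}q^kg_0^*M\quad\text{for every divisor }M\text{ on }X. \tag{7}$$

Let $g_k^+:Z_k\to X^+$ be the normalization of $X^+$ in the function field extension defined by $g_k$. It agrees with $g_k$ away from the flopping and flopped curves. So $Z\dashrightarrow Z_k$ is an isomorphism in codimension one.

Apply (7) to the strict transform $M$ of an ample divisor on $X^+$. It shows that the one divisor $g_0^*M$ has ample strict transform on every $Z_k$. So all the $Z_k$ are identified with $\operatorname{Proj}\bigoplus_m H^0(Z,mg_0^*M)$. Relation (7) is preserved by strict transform, so $(g_k^+)$ is an expanding sequence for $X^+$.

The $K$-negative contraction of $X^+$ also has type 4. Otherwise $X^+$ would be a split bundle by §§4–6, and its flop $X$ would be a $\mathbb P^2$-bundle by the end of §2. Let $E^+$ be the exceptional divisor of this contraction, with invariant $\delta^+\in\{1,2\}$. The situation is now symmetric in $X$ and $X^+$, so we may assume $\delta^+\le\delta$.

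Let $D\subset X$ be the strict transform of $E^+$. For large $s$, a general member of $|sL|$ misses the flopping curves. So (5) on $X^+$ gives $L^2D=\delta^+$ and $LD^2=-2$.

Since $E^+$ is positive on the flopped curves, $D\cdot R'<0$. A positive combination of $E$ and $D$ therefore vanishes on $R'$. Being effective, it is a positive multiple of $L$:
$$L\equiv aE+bD,\qquad a,b>0.$$
The curve class $L\cdot E$ is $\delta\ell$, so $m:=L\cdot E\cdot D$ is an integer divisible by $\delta$. Intersecting the last display with $L\cdot(E+D)$ gives
$$\delta+\delta^+=(a+b)(m-2).$$
Thus $m-2$ is positive. It is divisible by $\delta$, since $\delta$ divides $2$. Hence $a+b\le(\delta+\delta^+)/\delta\le2$, and $L^3=a\delta+b\delta^+\le2\delta$. This proves (6).

**The contradiction.** The divisor $A=(1+2/\delta)L+E$ has degree $1$ on $\ell$ and is positive on $R'$, so it is ample. By Bott vanishing, it satisfies (1).

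Riemann–Roch gives
$$1=\chi(\mathcal O_E)=\tfrac16E^3-\tfrac14LE^2+\tfrac1{12}(L^2+c_2)E.$$
So $c_2E=-3$ if $\delta=1$, and $c_2E=0$ if $\delta=2$. Put $v=L^3$. From (5) and $c_2L=24$ we obtain:

| $\delta$ | $A$ | $A^3$ | $LA^2$ | $L^2A$ | $c_2A$ | left side of (1) |
|---|---|---|---|---|---|---|
| $1$ | $3L+E$ | $27v+13$ | $9v+4$ | $3v+1$ | $69$ | $48v-176$ |
| $2$ | $2L+E$ | $8v+14$ | $4v+6$ | $2v+2$ | $48$ | $14v-112$ |

Since $v\le2\delta$, the last entry is negative in both rows. This contradicts (1) and completes the proofs of Theorems 2 and 1. ∎
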